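\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\claw}{\stackrel{\mathcal{D}}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{An elementary proof of the Gumbel limit for weighted two-sample U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the extreme value limit theorem of Dehling, Vuk and Wendler for weighted two-sample U-statistics of strongly mixing data. Anti-symmetry of the kernel and the Cauchy--Schwarz inequality reduce the test statistic to standardized partial sums, and Lindeberg's method compares these with coin tossing. The proof needs no coupling, no strong approximation and no maximal inequality for degenerate U-statistics. It also works under weaker mixing and moment assumptions.
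\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we revisit the null distribution of weighted U-statistic tests for a change-point in a time series. Dehling, Vuk and Wendler \cite[Theorem 1]{DVW} showed that it is asymptotically Gumbel when the kernel is bounded and anti-symmetric and the data are strongly mixing. We derive their theorem from two classical facts: the covariance inequality for bounded mixing variables, and the Darling--Erd\H{o}s theorem for the simple random walk.

Two-sample U-statistics have a long history in change-point analysis. Pettitt \cite{Pet} uses the sign kernel, and Cs\"org\H{o} and Horv\'ath \cite{CH} treat general kernels for independent data. Dehling, Fried, Garc\'ia and Wendler \cite{DFGW} study the unweighted statistic under short-range dependence. Wegner and Wendler \cite{WW} apply anti-symmetric kernels to functional time series.

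We observe $X_1,\ldots,X_n$ and work throughout under the null hypothesis that the real-valued process $(X_i)_{i\geq 1}$ is strictly stationary. Let $h:\R^2\to\R$ be a Borel function that is anti-symmetric, i.e.\ $h(x,y)=-h(y,x)$. An example is the Wilcoxon kernel $\frac12\operatorname{sgn}(y-x)$. The test statistic is
\[
 T_n=\max_{1\leq k\leq n-1}D_k,\qquad
 D_k=\frac{1}{\sqrt{k(n-k)n}}\,\Big|\sum_{i=1}^k\sum_{j=k+1}^n h(X_i,X_j)\Big|.
\]

For independent data, the Gumbel limit of $T_n$ is due to Cs\"org\H{o} and Horv\'ath \cite{CH}. For mixing data and general kernels, the only proof we know is that of \cite{DVW}, which starts from the Hoeffding decomposition. There, the degenerate part is handled by a coupling of Peligrad \cite{Pel}, a four-index covariance estimate, a variance bound adapted from \cite{DFGW}, and the maximal inequality of Serfling \cite{Ser}. The linear part is a tied-down random walk. Its analysis uses the almost sure invariance principle of Merlev\`ede and Rio \cite{MR}, a maximal inequality of Rio \cite{Rio}, and the law of the iterated logarithm.

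Two observations allow us to do without these tools. First, we center the kernel in one argument only. The Cauchy--Schwarz inequality then bounds the standardized remainder by a quantity that increases with $k$, so that taking the maximum costs nothing. Second, if the partial sums are cut at the cubes $1,8,27,\ldots$, the blocks can be exchanged one by one for coin-tossing blocks with summable errors, and no gaps between the blocks are needed.

Section~2 states the results and derives the basic inequality. Section~3 contains the proofs, and the appendix establishes the two covariance lemmas on which they rest.

\section{Main theoretical results}

We begin with the two notions that enter the assumptions. Write $\F_a^b$ for the $\sigma$-field generated by the $X_i$ with $a\leq i\leq b$.

\begin{definition}
The strong mixing coefficients of $(X_i)_{i\geq1}$ are
\[
 \alpha(k)=\sup\big\{|P(A\cap B)-P(A)P(B)|:\ t\geq1,\ A\in\F_1^t,\ B\in\F_{t+k}^\infty\big\},\qquad k\geq0.
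\]
\end{definition}

As in \cite{DVW}, the regularity of the kernel is expressed by a condition of Denker and Keller \cite{DK}.

\begin{definition}
Let $X,X'$ be independent copies of $X_1$. The variation condition holds for $h$ if, for some $L<\infty$ and all sufficiently small $\rho>0$,
\begin{equation}\label{eq:var}
 E\Big(\sup_{(x-X)^2+(y-X')^2\leq\rho^2}|h(x,y)-h(X,X')|\Big)\leq L\rho .
\end{equation}
\end{definition}

We put $h_1(x)=Eh(x,X_1)$ and
\[
 a_n=\sqrt{2\log\log n},\qquad b_n=2\log\log n+\tfrac12\log\log\log n-\tfrac12\log\pi .
\]
The Gumbel distribution functions that occur are $G(x)=\exp(-e^{-x})$ and $G_2(x)=\exp(-2e^{-x})$.

\begin{theorem}\label{thm:main}
Suppose that the strictly stationary process $(X_i)_{i\geq1}$ satisfies
\begin{equation}\label{eq:mix}
 EX_1^2<\infty\qquad\text{and}\qquad\sum_{k=1}^\infty\alpha(k)^{2/5}<\infty .
\end{equation}
Suppose further that $h$ is bounded and anti-symmetric, that the variation condition holds, and that
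\[
 \sigma_h^2=\Var(h_1(X_1))+2\sum_{k=2}^\infty\Cov(h_1(X_1),h_1(X_k))
\]
is positive. Then
\[
 \frac{a_n}{\sigma_h}\,T_n-b_n\claw G_2 .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains Theorem~1 of \cite{DVW}. There, $\sigma_h>0$ is implicit in the normalization, and in place of \eqref{eq:mix} it is assumed that
\[
 K:=\int_0^1(\alpha^{-1}(u))^{4+\varepsilon}Q^p(u)\,du<\infty
\]
for certain $p>2$ and $\varepsilon>0$. Here $\alpha^{-1}(u)=\sum_{i\geq0}1_{\{\alpha(i)>u\}}$ and $Q(u)=\inf\{t:P(|X_1|>t)\leq u\}$. Since $\alpha^{-1}(u)\geq k+1$ for $u<\alpha(k)$, and since $Q$ is nonincreasing,
\[
 K\geq(k+1)^4\int_0^{\alpha(k)}Q^p(u)\,du\geq(k+1)^4\,\alpha(k)\,E|X_1|^p,\qquad k\geq0 .
\]
As $\sigma_h>0$, the variable $X_1$ is not constant, so $\alpha(0)>0$ and $E|X_1|^p>0$. It follows that $E|X_1|^p<\infty$ and $\alpha(k)=O(k^{-4})$, which gives \eqref{eq:mix}. Condition \eqref{eq:mix} admits every rate $\alpha(k)=O(k^{-c})$ with $c>5/2$.
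\end{remark}

The proof starts from the following computation. Define
\[
 S_k=\sum_{i=1}^k h_1(X_i),\qquad
 r_i=\frac1n\sum_{j=1}^n\big(h(X_i,X_j)-h_1(X_i)\big),\qquad
 R_k=\Big(\sum_{i=1}^k r_i^2\Big)^{1/2}.
\]
Anti-symmetry gives $Eh_1(X_1)=0$ and $\sum_{i,j\leq k}h(X_i,X_j)=0$. Hence
\[
 \frac1n\sum_{i=1}^k\sum_{j=k+1}^n h(X_i,X_j)
 =\frac1n\sum_{i=1}^k\sum_{j=1}^n h(X_i,X_j)=S_k+\sum_{i=1}^k r_i .
\]
For the sign kernel, the first equality is the familiar rank sum form of the statistic; see Pettitt \cite{Pet}. We divide by $\sqrt k$ and apply the Cauchy--Schwarz inequality to the last sum. This yields the basic inequality
\begin{equation}\label{eq:basic}
 \Big|\sqrt{1-k/n}\;D_k-\frac{|S_k|}{\sqrt k}\Big|\leq R_k,\qquad 1\leq k\leq n-1 .
\end{equation}
The right-hand side increases with $k$, and Proposition~\ref{prop:rem} will show that $ER_k^2\leq Ck/n$. So the error is very small for $k\leq n/\log n$. In the middle of the sample it is only $O_P(1)$, but there we merely need to know that $D_k$ stays far below $a_n$.

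The remaining ingredient is a limit theorem for the standardized partial sums.

\begin{theorem}\label{thm:DE}
Let $(Y_i)_{i\geq1}$ be bounded, centered and strictly stationary, with mixing coefficients satisfying $\sum_k k\alpha(k)<\infty$, and with $\Var(Y_1)+2\sum_{k\geq2}\Cov(Y_1,Y_k)=1$. Then the sums $S_k=Y_1+\dots+Y_k$ satisfy
\begin{equation}\label{eq:DE}
 a_n\max_{1\leq k\leq n}\frac{|S_k|}{\sqrt k}-b_n\claw G .
\end{equation}
\end{theorem}

This statement is a special case of Theorem~4 in \cite{DVW}, where it is obtained from a strong approximation, following Shorack \cite{Sho}. We prove it directly. The combination of Lindeberg's method with an exponential smoothing of the maximum is taken from Chatterjee \cite{Cha1,Cha2}, who applies it to $\max_{k\leq n}S_k/\sqrt n$ for independent summands and also gives a replacement bound for dependent variables. Lindeberg's method based on the conditional mean and variance of block sums is used by Dedecker and Merlev\`ede \cite{DM}.

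\section{Proofs}

The two results that we quote are as follows.
\begin{itemize}
\item[(I)] (Ibragimov \cite{Ibr}.) If $V$ is $\F_1^t$-measurable and $W$ is $\F_{t+k}^\infty$-measurable, and both are bounded, then $|\Cov(V,W)|\leq4\alpha(k)\|V\|_\infty\|W\|_\infty$.
\item[(II)] (Darling and Erd\H{o}s \cite{DE}; see \cite[(1.1)]{DiE} for this normalization.) The convergence \eqref{eq:DE} holds when the $Y_i$ are independent with $P(Y_i=\pm1)=\frac12$.
\end{itemize}
The letter $C$ stands for constants that depend only on the kernel and on the law of the process. For integers $1\leq s\leq t$ we write
\[
 M(s,t)=\max_{s\leq k\leq t}\frac{|S_k|}{\sqrt k}.
\]

Two simple observations will be used repeatedly. The first concerns \emph{negligible terms}. Convergence in distribution of a sequence $a_nZ_n-b_n$, and its limit, are unaffected if $Z_n$ is changed by $o_P(1/a_n)$. They are also unaffected if $Z_n$ is replaced by $\max(Z_n,W_n)$ with $W_n=o_P(a_n)$, because $b_n\sim a_n^2$ and so $a_nW_n-b_n\to-\infty$ in probability.

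The second concerns \emph{time reversal}. Extend $(X_i)$ to a two-sided stationary process. Then $(X_{-i})_{i\geq1}$ has the same marginal law, mixing coefficients and $\sigma_h$ as $(X_i)_{i\geq1}$, and its first $n$ terms are distributed as $(X_n,\ldots,X_1)$. Hence every estimate or limit law proved for the sample also holds for the reversed sample.

\subsection{Proof of Theorem~\ref{thm:main}}

We first estimate the right-hand side of \eqref{eq:basic}.

\begin{proposition}\label{prop:rem}
Under the assumptions of Theorem~\ref{thm:main}, $ER_k^2\leq Ck/n$ for $1\leq k\leq n$.
\end{proposition}

\begin{proof}
Fix $i$ and put $g_j=h(X_i,X_j)-h_1(X_i)$. Consider two indices $j\neq l$, labeled so that $|l-i|\geq|j-i|$. Then $i$ and $j$ lie on the same side of $l$. Since $|l-j|\leq2|l-i|$, both are at distance at least $d=\lceil|l-j|/2\rceil$ from $l$. Lemma~\ref{lem:dec} with $V=g_j$, applied to the reversed sample if $l<i$, gives $|E(g_jg_l)|\leq C\alpha(d)^{2/5}$. By \eqref{eq:mix},
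\[
 n^2Er_i^2=\sum_{j,l=1}^nE(g_jg_l)\leq Cn+Cn\sum_{d=1}^\infty\alpha(d)^{2/5}\leq Cn .
\]
Summing over $i\leq k$ proves the claim.
\end{proof}

We now cut the sample at distance $n/\log n$ from both ends, as is done in \cite{DVW} following Yao and Davis \cite{YD}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After dividing $h$ by $\sigma_h$, we may assume that $\sigma_h=1$. As $\alpha$ is nonincreasing, \eqref{eq:mix} implies $\alpha(k)=O(k^{-5/2})$. So Theorem~\ref{thm:DE} and Lemma~\ref{lem:mom} apply to $Y_i=h_1(X_i)$.

Let $m=\lfloor n/\log n\rfloor$. Since $\log\log n-\log\log m\to0$, we have $b_n-b_m\to0$ and $a_n-a_m=o(1/a_n)$. Theorem~\ref{thm:DE} therefore gives $M(1,m)=O_P(a_n)$ and
\[
 a_nM(1,m)-b_n\claw G .
\]
By Proposition~\ref{prop:rem}, $R_m=O_P((\log n)^{-1/2})$ and $R_n=O_P(1)$. By Lemma~\ref{lem:mom}(c), $M(m,n)=O_P((\log\log n)^{1/4})$. Thus \eqref{eq:basic} yields
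\begin{align*}
 \Big|\max_{1\leq k\leq m}D_k-M(1,m)\Big|&\leq C\Big(R_m+\frac{M(1,m)}{\log n}\Big)=o_P(1/a_n),\\
 \max_{m<k\leq n/2}D_k&\leq\sqrt2\,\big(M(m,n)+R_n\big)=o_P(a_n).
\end{align*}

By anti-symmetry, reversing the sample turns $D_k$ into $D_{n-k}$. The same conclusions therefore hold for the range $k\geq n/2$, with $M(1,m)$ replaced by its analogue $\widetilde M(1,m)$ for the reversed sample. Discarding negligible terms, we may replace $T_n$ by $\max(M(1,m),\widetilde M(1,m))$. These two variables are measurable with respect to $\F_1^m$ and $\F_{n-m+1}^n$, respectively. So for $u=(b_n+x)/a_n$,
\[
 P\big(M(1,m)\leq u,\ \widetilde M(1,m)\leq u\big)
 =P\big(M(1,m)\leq u\big)\,P\big(\widetilde M(1,m)\leq u\big)+O(\alpha(n-2m)),
\]
which converges to $G(x)^2=G_2(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:DE}}

Let $(S_k')$ be a simple random walk independent of $(Y_i)$. Its increments also satisfy the assumptions of the theorem, and we mark quantities computed from it by a prime. Put
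\[
 \lambda=\log n,\qquad J=\lceil\lambda^{14}\rceil,\qquad N=\lfloor n^{1/3}\rfloor,\qquad
 Z_n=\max_{J\leq j\leq N}\frac{|S_{j^3}|}{j^{3/2}},
\]
where $n$ is so large that $\lambda\geq1$ and $J\leq N$.

\medskip\noindent\emph{Step 1: Reduction to the cubes.}
For $j^3\leq k<(j+1)^3$ we have $|S_k|/\sqrt k\leq j^{-3/2}(|S_{j^3}|+|S_k-S_{j^3}|)$. There are at most $7j^2$ such $k$, so Lemma~\ref{lem:mom}(b) gives
\[
 E\big(M(J^3,n)-Z_n\big)^4\leq\sum_{j\geq J}j^{-6}\,E\max_{k\leq7j^2}S_k^4\leq\frac CJ .
\]
Hence $M(J^3,n)-Z_n=o_P(1/a_n)$. By Lemma~\ref{lem:mom}(c), $M(1,J^3)=O_P((\log\log n)^{1/4})=o_P(a_n)$. So \eqref{eq:DE} is equivalent to $a_nZ_n-b_n\claw G$. In particular, (II) shows that
\begin{equation}\label{eq:coin}
 a_nZ_n'-b_n\claw G .
\end{equation}

\medskip\noindent\emph{Step 2: Smoothing.}
Let $B=(B_1,\ldots,B_N)$ be the vector of block sums $B_i=S_{i^3}-S_{(i-1)^3}$. For $u\in\R$ and $z\in\R^N$ define
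\[
 F_u(z)=e^{-H(z)},\qquad
 H(z)=\sum_{j=J}^N\sum_{\pm}\exp\Big\{\lambda^2\Big(\pm\frac{z_1+\dots+z_j}{j^{3/2}}-u\Big)\Big\}.
\]
If $Z_n\leq u-2/\lambda$, each term of $H(B)$ is at most $n^{-2}$. If $Z_n>u+2/\lambda$, some term exceeds $n^2$. Therefore
\begin{equation}\label{eq:sandwich}
 P(Z_n\leq u-2/\lambda)-2/n\leq EF_u(B)\leq P(Z_n\leq u+2/\lambda)+2/n,
\end{equation}
and the same holds for $Z_n'$ and $B'$.

The variable $z_i$ occurs only in the terms with $j\geq\max(i,J)$. With $w_i=\lambda^2\max(i,J)^{-3/2}$, this gives $|\partial_i^rH|\leq w_i^rH$ for $r\geq1$. By the chain rule,
\begin{equation}\label{eq:deriv}
 |\partial_i^rF_u|\leq w_i^r\,(H+3H^2+H^3)\,e^{-H}\leq Cw_i^r,\qquad r=1,2,3 .
\end{equation}

\medskip\noindent\emph{Step 3: Exchanging the blocks.}
Let $f_i(y)$ be obtained from $F_u(B_1,\ldots,B_{i-1},y,B_{i+1}',\ldots,B_N')$ by integrating out $B_{i+1}',\ldots,B_N'$. Then we have the telescoping sum
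\[
 EF_u(B)-EF_u(B')=\sum_{i=1}^NE\big(f_i(B_i)-f_i(B_i')\big).
\]
The random function $f_i$ depends only on $Y_1,\ldots,Y_{(i-1)^3}$, and $|f_i^{(r)}|\leq Cw_i^r$ by \eqref{eq:deriv}. The variable $B_i'$ is independent of $f_i$, with mean $0$ and variance $\ell_i=i^3-(i-1)^3\leq3i^2$. We expand $f_i$ at $0$ and apply Lemma~\ref{lem:mom}(a) and (b):
\begin{align*}
 \big|E\big(f_i(B_i)-f_i(B_i')\big)\big|
 &\leq\big|E\big(f_i^{(1)}(0)B_i\big)\big|+\tfrac12\big|E\big(f_i^{(2)}(0)(B_i^2-\ell_i)\big)\big|
   +Cw_i^3\,E\big(|B_i|^3+|B_i'|^3\big)\\
 &\leq C\big(w_i+w_i^2+w_i^3i^3\big)\leq C\lambda^6\max(i,J)^{-3/2}.
\end{align*}
Summation over $i$ gives $|EF_u(B)-EF_u(B')|\leq C\lambda^6J^{-1/2}\leq C/\lambda$ for every $u$. Using this and \eqref{eq:sandwich} at the levels $u\pm2/\lambda$, we obtain
\[
 P(Z_n'\leq u-4/\lambda)-C/\lambda\leq P(Z_n\leq u)\leq P(Z_n'\leq u+4/\lambda)+C/\lambda .
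\]
Take $u=(b_n+x)/a_n$. Since $a_n/\lambda\to0$ and $G$ is continuous, both bounds tend to $G(x)$ by \eqref{eq:coin}. By Step~1, the theorem follows. \qed

\appendix
\section{Auxiliary Results}

The first lemma replaces a distant observation by an independent one inside the kernel. The device of cutting the real line into finitely many cells is standard for strong mixing; compare Bradley \cite{Bra}.

\begin{lemma}\label{lem:dec}
Under the assumptions of Theorem~\ref{thm:main}, let $1\leq i\leq t$ and $d\geq1$, and let $V$ be bounded and $\F_1^t$-measurable. Then
\[
 \big|E\big(V\,(h(X_i,X_{t+d})-h_1(X_i))\big)\big|\leq C\|V\|_\infty\,\alpha(d)^{2/5}.
\]
\end{lemma}

\begin{proof}
We may assume that $|V|\leq1$. Since $h$ is bounded, \eqref{eq:var} holds for all $\rho>0$ after enlarging $L$. Given an integer $q\geq1$, divide $[-q,q)$ into $2q^3$ intervals of length $q^{-2}$, and take the rest of $\R$ as one more cell. For each cell $I$ put $V_I=\sup_{y\in I}Vh(X_i,y)$. Like the supremum in \eqref{eq:var}, this variable is measurable after completion, here of $\F_1^t$, and completion does not change $\alpha$.

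Let $X'$ be a copy of $X_1$ that is independent of the process. We apply first (I) to each cell and then \eqref{eq:var} to the pair $(X_i,X')$:
\begin{align*}
 E\big(Vh(X_i,X_{t+d})\big)
 &\leq\sum_IE\big(V_I1_{\{X_{t+d}\in I\}}\big)
 \leq\sum_IE\big(V_I1_{\{X'\in I\}}\big)+Cq^3\alpha(d)\\
 &\leq E\big(Vh(X_i,X')\big)+Lq^{-2}+2\|h\|_\infty P(|X'|\geq q)+Cq^3\alpha(d).
\end{align*}
Here $E(Vh(X_i,X'))=E(Vh_1(X_i))$ and $P(|X'|\geq q)\leq q^{-2}EX_1^2$. The same estimate holds for $-V$, so the expression in the lemma is at most $C(q^{-2}+q^3\alpha(d))$. Choose $q=\lceil\alpha(d)^{-1/5}\rceil$, or let $q\to\infty$ if $\alpha(d)=0$.
\end{proof}

The moment bounds in the second lemma are of a well-known kind, and we include their proofs for completeness. Compare Billingsley \cite{Bil} for (b), and the appendix of Horv\'ath, Miller and Rice \cite{HMR} for the passage from (b) to (c).

\begin{lemma}\label{lem:mom}
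Under the assumptions of Theorem~\ref{thm:DE}, the following hold.
\begin{itemize}
\item[(a)] If $t\geq0$, $\ell\geq1$, and $V$ is a measurable function of $Y_1,\ldots,Y_t$ with $|V|\leq1$, then
\[
 \big|E\big(V(S_{t+\ell}-S_t)\big)\big|\leq C,\qquad
 \big|E\big(V((S_{t+\ell}-S_t)^2-\ell)\big)\big|\leq C .
\]
\item[(b)] $E\max_{k\leq\ell}S_k^4\leq C\ell^2$ for $\ell\geq1$.
\item[(c)] $EM(s,t)^4\leq C\log(2t/s)$ for $1\leq s\leq t$.
\end{itemize}
\end{lemma}

\begin{proof}
We use (I) together with
\begin{equation}\label{eq:double}
 \sum_{d,e\geq0}\min(\alpha(d),\alpha(e))=\sum_{d\geq0}(2d+1)\alpha(d)<\infty .
\end{equation}

(a) The first bound follows by summing $|E(VY_{t+d})|\leq C\alpha(d)$ over $d\geq1$. Next, $|\Cov(V,Y_{t+d}Y_{t+d+e})|$ is at most $C\alpha(d)$. It is also at most $|E(VY_{t+d}Y_{t+d+e})|+|E(Y_{t+d}Y_{t+d+e})|\leq C\alpha(e)$, because $Y_{t+d+e}$ is centered. By \eqref{eq:double}, $|\Cov(V,(S_{t+\ell}-S_t)^2)|\leq C$. The second bound now follows from
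\[
 |ES_\ell^2-\ell|=2\Big|\sum_{d\geq1}\min(d,\ell)\Cov(Y_1,Y_{1+d})\Big|\leq C .
\]

(b) Write four ordered indices as $i-d\leq i\leq j\leq j+e$. Splitting off the first or the last factor gives $|E(Y_{i-d}Y_iY_jY_{j+e})|\leq C\min(\alpha(d),\alpha(e))$. There are at most $\ell^2$ choices for $(i,j)$, so $ES_\ell^4\leq C\ell^2$ by \eqref{eq:double}.

For $k\leq2^r$, the interval $(0,k]$ is a disjoint union of dyadic intervals, at most one of each length $2^v$. Since $(0,2^r]$ contains $2^{r-v}$ dyadic intervals of that length,
\[
 \Big\|\max_{k\leq2^r}|S_k|\Big\|_4\leq\sum_{v=0}^r\big(2^{r-v}\,ES_{2^v}^4\big)^{1/4}
 \leq C\sum_{v=0}^r2^{(r+v)/4}\leq C2^{r/2}.
\]
Now choose $r$ with $\ell\leq2^r<2\ell$.

(c) By (b), $EM(k,2k)^4\leq C$ for all $k\geq1$. The range $[s,t]$ is covered by at most $\log_2(2t/s)$ ranges of the form $[k,2k]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bil} P. Billingsley (1968). \emph{Convergence of Probability Measures}. Wiley, New York.

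\bibitem{Bra} R. C. Bradley (1983). Approximation theorems for strongly mixing random variables. \emph{Michigan Math. J.} \textbf{30}, 69--81.

\bibitem{Cha1} S. Chatterjee (2005). A simple invariance theorem. arXiv:math/0508213.

\bibitem{Cha2} S. Chatterjee (2006). A generalization of the Lindeberg principle. \emph{Ann. Probab.} \textbf{34}, 2061--2076.

\bibitem{CH} M. Cs\"org\H{o} and L. Horv\'ath (1988). Invariance principles for changepoint problems. \emph{J. Multivariate Anal.} \textbf{27}, 151--168.

\bibitem{DE} D. A. Darling and P. Erd\H{o}s (1956). A limit theorem for the maximum of normalized sums of independent random variables. \emph{Duke Math. J.} \textbf{23}, 143--155.

\bibitem{DM} J. Dedecker and F. Merlev\`ede (2002). Necessary and sufficient conditions for the conditional central limit theorem. \emph{Ann. Probab.} \textbf{30}, 1044--1081.

\bibitem{DFGW} H. Dehling, R. Fried, I. Garc\'ia and M. Wendler (2015). Change-point detection under dependence based on two-sample U-statistics. In \emph{Asymptotic Laws and Methods in Stochastics}, Springer, New York. arXiv:1304.2479.

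\bibitem{DVW} H. Dehling, K. Vuk and M. Wendler (2022). Change-point detection based on weighted two-sample U-statistics. \emph{Electron. J. Stat.} \textbf{16}, 862--891. arXiv:2003.12573.

\bibitem{DK} M. Denker and G. Keller (1986). Rigorous statistical procedures for data from dynamical systems. \emph{J. Stat. Phys.} \textbf{44}, 67--93.

\bibitem{DiE} G. Dierickx and U. Einmahl (2016). A general Darling--Erd\H{o}s theorem in Euclidean space. arXiv:1608.04549.

\bibitem{HMR} L. Horv\'ath, C. Miller and G. Rice (2019). A new class of change point test statistics of R\'enyi type. arXiv:1904.02250.

\bibitem{Ibr} I. A. Ibragimov (1962). Some limit theorems for stationary processes. \emph{Theory Probab. Appl.} \textbf{7}, 349--382.

\bibitem{MR} F. Merlev\`ede and E. Rio (2012). Strong approximation of partial sums under dependence conditions with application to dynamical systems. \emph{Stochastic Process. Appl.} \textbf{122}, 386--417.

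\bibitem{Pel} M. Peligrad (2002). Some remarks on coupling of dependent random variables. \emph{Statist. Probab. Lett.} \textbf{60}, 201--209.

\bibitem{Pet} A. N. Pettitt (1979). A non-parametric approach to the change-point problem. \emph{Appl. Statist.} \textbf{28}, 126--135.

\bibitem{Rio} E. Rio (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, Berlin.

\bibitem{Ser} R. J. Serfling (1970). Moment inequalities for the maximum cumulative sum. \emph{Ann. Math. Statist.} \textbf{41}, 1227--1234.

\bibitem{Sho} G. R. Shorack (1979). Extension of the Darling and Erd\H{o}s theorem on the maximum of normalized sums. \emph{Ann. Probab.} \textbf{7}, 1092--1096.

\bibitem{WW} L. Wegner and M. Wendler (2022). Robust change-point detection for functional time series based on U-statistics and dependent wild bootstrap. arXiv:2206.01458.

\bibitem{YD} Y.-C. Yao and R. A. Davis (1986). The asymptotic behavior of the likelihood ratio statistic for testing a shift in mean in a sequence of independent normal variates. \emph{Sankhy\=a Ser. A} \textbf{48}, 339--353.

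\end{thebibliography}

\end{document}
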